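\documentclass[reqno]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1}\ }{\hfill$\Box$\bigskip}

\begin{document}

\title{Books in graphs covered by triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The booksize of a graph is the largest number of triangles on one edge. Let
$\gamma(n,f)$ be the least booksize of a graph with $n$ vertices and more than
$n^{2}/4-fn$ edges, each lying in a triangle. Bollob\'{a}s and Nikiforov proved
that $\gamma(n,f)\sim n/\sqrt{8f}$ if $f\to\infty$ and $f<n^{2/5-\varepsilon}$,
and Potechin found the order of $\gamma(n,f)$ for $f\le n^{2/3}$. In this
paper, for $f\to\infty$,

1) we show that $\gamma(n,f)\sim n/\sqrt{8f}$ if and only if
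$f\le(2^{-5/3}+o(1))n^{2/3}$;

2) we determine $\gamma(n,f)$ asymptotically for all $f=o(n^{3/4})$, and for
$f=n^{c}$ with $3/4<c<22/29$;

3) we prove that $\gamma(n,n^{c})$ has order $n^{1-c/2}$ for $c\le22/29$ but
not for $c\ge4/5$, and we improve the exponent in Potechin's lower bound for
every $c$ with $2/3<c<1$.
\end{abstract}

\section{Introduction}

We follow the notation of \cite{Bol}. In particular, $\Gamma(u)$ is the
neighbourhood of a vertex $u$, $e(G)$ is the number of edges of $G$, and
$[n]=\{1,\dots,n\}$. We write $g\ll h$ for $g=o(h)$ and $g\sim h$ for
$g=(1+o(1))h$. In asymptotic statements the number of vertices tends to
infinity, possibly along a subsequence.

A \emph{book} of size $q$ is formed by $q$ triangles on the same edge, and the
\emph{booksize} $bk(G)$ is the maximum size of a book in $G$. Confirming a
conjecture of Erd\H{o}s \cite{Erd1}, Edwards \cite{Edw} and Khad\v{z}iivanov
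and Nikiforov \cite{KhNi} showed that every graph $G$ of order $n$ satisfies
\begin{equation}
e(G)>n^{2}/4\quad\Longrightarrow\quad bk(G)>n/6; \label{edw}
\end{equation}
a proof is also given in \cite{BN}. Erd\H{o}s and Rothschild asked what happens
with fewer edges, if every edge is required to lie in a triangle. For $f=f(n)$
with $0<f<n/4$, let $TG(n,f)$ consist of the graphs of order $n$ that meet this
requirement and have more than $n^{2}/4-fn$ edges, and put
\[
\gamma(n,f)=\min\{bk(G):G\in TG(n,f)\}.
\]
Erd\H{o}s (see \cite{Erd2}, \cite{Erd3}) raised the problem of estimating
$\gamma(n,n^{c})$ for $0<c<1$. Bollob\'{a}s and Nikiforov \cite{BN} proved that
\begin{equation}
\gamma(n,f)\sim\frac{n}{\sqrt{8f}} \label{bn}
\end{equation}
if $1\ll f<n^{2/5-\varepsilon}$. Potechin \cite{Pot} showed that
$\gamma(n,f)=\Omega(\min\{n/\sqrt{f},(n/f)^{2}\})$ for $1\le f\le n/1000$. This
gives the order of $\gamma(n,n^{c})$, but not its asymptotic value, for
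$c\le2/3$. He asked for better upper bounds when $c>2/3$. Fox and Loh \cite{FL}
proved that $\gamma(n,f)=n^{o(1)}$ when $f$ is linear in $n$, and remarked that
similar constructions beat (\ref{bn}) by a power of $n$ when $f=n^{c}$ for some
unspecified $c<1$.

Our aim is to find the exact range of validity of (\ref{bn}), and the formulae
that take over from it. The range turns out to be
$f\le(2^{-5/3}+o(1))n^{2/3}$. Beyond this point there is a transition, which we
determine completely, and after it
\[
\gamma(n,f)\sim\frac{n}{\sqrt{16f}}\ \text{ for }n^{2/3}\ll f\ll n^{3/4},
\qquad
\gamma(n,f)\sim\frac{n}{\sqrt{32f}}\ \text{ for }n^{3/4}\ll f\ll n^{22/29}.
\]
Both our lower and our upper bounds build on the work of Alon, Moitra and
Sudakov \cite{AMS} on decompositions of nearly complete graphs into induced
matchings. We do not solve the problem of Erd\H{o}s in full: the order of
$\gamma(n,n^{c})$ remains unknown for $c>22/29$, as does the constant at
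$c=3/4$.

In Section 2 we reduce the problem to one about covering a nearly complete
bipartite graph by induced subgraphs of small degree. Section 3 gives lower
bounds for such covers, and Section 4 gives constructions from designs and
codes. In Section 5 we combine these to prove our main result, Theorem
\ref{main}, and new lower bounds for all $c>2/3$.

\section{A stability theorem for graphs covered by triangles}

An \emph{$(N,\beta,t,h)$-cover} is a bipartite graph $F$ with classes $X,Y$ of
size $N$ and with $N^{2}-h$ edges, together with sets $X_{w}\subset X$,
$Y_{w}\subset Y$ $(w\in[t])$ and a partition $E(F)=E_{1}\cup\dots\cup E_{t}$,
such that for every $w$ we have $E_{w}\subset X_{w}\times Y_{w}$ and the induced
subgraph $F[X_{w}\cup Y_{w}]$ has maximum degree at most $\beta$. Empty sets
are allowed. The $h$ nonadjacent pairs in $X\times Y$ are called \emph{holes}.
We write $\overline{d}(v)$ for the number of holes containing $v$, and put
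$\mu=h/N^{2}$.

As in \cite{BN} and \cite{Pot}, we shall find a large bipartite subgraph by the
theorem of Andr\'{a}sfai, Erd\H{o}s and S\'{o}s \cite{AES}: a triangle-free
graph of order $s$ and minimum degree greater than $2s/5$ is bipartite. What
matters here is that the vertices outside this subgraph and the holes inside it
are bounded jointly, with the right constant.

\begin{theorem}
\label{stab} Let $1\le f\ll n$, and let $G\in TG(n,f)$ have booksize
$\beta\ll n$. Then there is an $(N,\beta,t,h)$-cover with
\begin{equation}
N\sim\frac{n}{2},\qquad t+\frac{h}{N}\le(2+o(1))f. \label{budget}
\end{equation}
\end{theorem}

\begin{proof}
Put $\eta=((f+\beta)/n)^{1/3}$, so that $\eta\to0$, $\eta n\to\infty$ and
$f\ll\eta^{2}n$. Starting from $G$, repeatedly delete a vertex of degree less
than $(1/2-\eta)s$, where $s$ is the current order. Consider the current number
of edges minus $s^{2}/4$. Initially this exceeds $-fn$. As long as $s\ge n/2$,
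it is nonpositive by (\ref{edw}), and each deletion increases it by at least
$\eta s-1/4\ge\eta n/3$. Hence the process stops after $k\le3f/\eta$ steps, at a
graph $G_{1}$ of order $s\sim n$ and minimum degree at least $(1/2-\eta)s$.

The books on the three edges of a triangle in $G_{1}$ would have total size at
least $3(1/2-\eta)s-s>3\beta$. So $G_{1}$ is triangle-free, and therefore
bipartite, with classes $B$ and $C$, say. Their sizes lie between
$(1/2-\eta)s$ and $(1/2+\eta)s$, and every vertex of $G_{1}$ is joined to all
but at most $2\eta n$ vertices of the opposite class.

Let $W$ be the set of deleted vertices having neighbours in both $B$ and $C$,
and let $t=|W|$. If $w\in W$ is adjacent to $u\in B$, then the book on $wu$
shows that $|\Gamma(w)\cap C|\le\beta+2\eta n$. Likewise
$|\Gamma(w)\cap B|\le\beta+2\eta n$. Assign every other deleted vertex to one of
$B,C$ in which it has no neighbour, obtaining a partition
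$V(G)\setminus W=B'\cup C'$. Every edge of $G$ joins $B'$ to $C'$, or joins two
deleted vertices, or joins $W$ to $B\cup C$. So, if $h_{0}$ pairs in
$B\times C$ are nonadjacent,
\[
\frac{n^{2}}{4}-fn<\frac{(n-t)^{2}}{4}-h_{0}+\frac{k^{2}}{2}+t(2\beta+4\eta n).
\]
Since $t\le k\ll n$ and $k^{2}\le9f^{2}/\eta^{2}\ll fn$, it follows that
$tn/2+h_{0}\le(1+o(1))fn$.

Choose $X\subset B$ and $Y\subset C$ of size $N=\min\{|B|,|C|\}$. Put
$F=G[X\cup Y]$, and put $X_{w}=\Gamma(w)\cap X$ and $Y_{w}=\Gamma(w)\cap Y$ for
$w\in W$. The degrees in $F[X_{w}\cup Y_{w}]$ are at most $\beta$. Every edge of
$F$ forms a triangle with some $w\in W$; place it in $E_{w}$ for one such $w$.
As $h\le h_{0}$, this cover satisfies (\ref{budget}).
\end{proof}

\section{Lower bounds for covers}

In a cover without holes, $|E_{w}|\le\beta^{2}$ for every $w$. We now estimate
how many holes are needed to make the sets $E_{w}$ larger. For decompositions
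into induced matchings of size at least $3$, part (i) below is due to Alon,
Moitra and Sudakov \cite{AMS}, and the use of entropy for such questions comes
from their paper. We use a pointwise form of the entropy inequalities, since the
configurations we need may occur only with small probability. Part (iii) is a
bipartite counterpart of their bound for general graphs.

\begin{theorem}
\label{heavy} For every $0<\varepsilon<1$ there is a constant $K$ with the
following property. Let $R\ge2+\varepsilon$, and suppose that in an
$(N,\beta,t,h)$-cover the sets $E_{w}$ with $|E_{w}|\ge R\beta^{2}$ together
contain at least $\varepsilon N^{2}$ edges. Put $\rho=R\beta/N$. Then

(i) $\rho^{2}\le K\mu^{3}$;

(ii) $\rho^{7}\le K\mu^{11}$, provided $R\ge4+\varepsilon$;

(iii) $\rho\le K\mu(\mu+1/R)$.
\end{theorem}

\begin{proof}
Let $E^{\ast}$ be the union of these sets $E_{w}$. Choose one of them at random,
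with probability $|E_{w}|/|E^{\ast}|$, and then choose edges
$x_{1}y_{1},\dots,x_{5}y_{5}$ from $E_{w}$ uniformly and independently, with
$x_{i}\in X$ and $y_{i}\in Y$. Each $x_{i}y_{i}$ is uniform on $E^{\ast}$ and
determines $w$. Given $w$, the variable $x_{i}$ takes any one value with
probability at most $\beta/|E_{w}|\le1/(R\beta)$. Consequently,
\begin{equation}
\mathbb{P}(x_{i}\text{ is adjacent to }y\mid w)\le1/R\qquad\text{for every }
y\in Y_{w}, \label{adj}
\end{equation}
and symmetrically for $y_{i}$. In particular, $\mu>0$. Put $a=\log(1/\mu)$ and
$g=\log(1/\rho)$.

For a set $S$ of our ten variables, let $p_{S}$ be $N^{|S|}$ times their joint
probability mass function. Let $L(S)$ be the random variable obtained by
evaluating $\log p_{S}$ at the outcome. For a single variable $v$ we have
\begin{equation}
p_{v}\le1/\varepsilon. \label{one}
\end{equation}
If $S$ contains $x_{i}$ and $y_{i}$, and at most one variable with each other
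index, then conditional independence given $w$ yields
\begin{equation}
p_{S}\le\varepsilon^{-1}\rho^{-(|S|-2)},\qquad\text{so}\qquad
L(S)\le(|S|-2)g+\log(1/\varepsilon). \label{up}
\end{equation}
Next, for all $S,T$ and all $i,k$,
\[
\mathbb{E}\,e^{L(S)+L(T)-L(S\cap T)-L(S\cup T)}\le1,\qquad
\mathbb{E}\left(\mathbf{1}_{\{x_{i}y_{k}\text{ is a hole}\}}\,
e^{-L(x_{i}y_{k})}\right)\le\mu.
\]
Indeed, the first expectation is the sum of
$N^{-|S\cup T|}p_{S}p_{T}/p_{S\cap T}$ over the support of $p_{S\cup T}$, and
this function has total mass $1$. In the second, each hole contributes at most
$N^{-2}$. By Markov's inequality there is $A=A(\varepsilon)$ such that, outside
an event of probability less than $(\varepsilon/5)^{4}$,
\begin{align}
L(S\cup T) & \ge L(S)+L(T)-L(S\cap T)-A & & \text{for all }S,T,\label{sup}\\
L(x_{i}y_{k}) & \ge a-A & & \text{whenever }x_{i}y_{k}\text{ is a hole.}
\label{hole}
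\end{align}
Write $\succeq$ and $\preceq$ for inequalities that hold up to an additive
constant depending only on $\varepsilon$. By (\ref{one}), (\ref{sup}) and
(\ref{hole}), if the variables of $S$ form a path of $l$ holes, then
$L(S)\succeq la$.

(i) Expose the edges in order. By (\ref{adj}), with probability at least
$(1-1/R)(1-2/R)\ge(\varepsilon/5)^{4}$, the pairs $x_{2}y_{1}$, $x_{1}y_{3}$ and
$x_{2}y_{3}$ are holes. Fix such an outcome satisfying (\ref{sup}) and
(\ref{hole}). Then $3a\preceq L(x_{1}y_{3}x_{2}y_{1})\preceq2g$ by (\ref{up}),
and (i) follows.

(ii) In the same way, with probability at least
$\prod_{i=1}^{4}(1-i/R)\ge(\varepsilon/5)^{4}$, all the pairs
\[
x_{2}y_{1};\qquad x_{3}y_{1},\ x_{3}y_{2};\qquad
x_{1}y_{4},\ x_{2}y_{4},\ x_{3}y_{4};\qquad
x_{1}y_{5},\ x_{2}y_{5},\ x_{3}y_{5},\ x_{4}y_{5}
\]
are holes. Fix such an outcome satisfying (\ref{sup}) and (\ref{hole}). We have
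\[
L(x_{2}x_{3})+L(x_{3}y_{2})\preceq L(x_{2}y_{2}x_{3})\preceq g,\qquad
L(y_{4}y_{5})+L(x_{4}y_{5})\preceq L(x_{4}y_{4}y_{5})\preceq g,
\]
so $L(x_{2}x_{3})\preceq g-a$ and $L(y_{4}y_{5})\preceq g-a$. Each of the sets
\[
\{x_{2},x_{3},y_{1}\},\quad\{x_{2},x_{3},y_{4}\},\quad
\{x_{2},x_{3},y_{5}\},\quad\{x_{1},y_{4},y_{5}\}
\]
forms a path of two holes, and so has $L\succeq2a$. Unite them in this order by
(\ref{sup}). The successive intersections are $\{x_{2},x_{3}\}$,
$\{x_{2},x_{3}\}$ and $\{y_{4},y_{5}\}$, so
\[
8a-3(g-a)\preceq L(x_{1}y_{1}x_{2}x_{3}y_{4}y_{5})\preceq4g,
\]
the last step by (\ref{up}). Thus $11a\preceq7g$, which is (ii).

(iii) Norms and inner products will be taken with respect to uniform
probability measures. Put $u_{w}(x)=N\mathbb{P}(x_{1}=x\mid w)$ and
$v_{w}(y)=N\mathbb{P}(y_{1}=y\mid w)$. Then
$p_{x_{1}y_{2}}(x,y)=\mathbb{E}\,u_{w}(x)v_{w}(y)$, with similar formulae for
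$p_{x_{1}x_{2}}$ and $p_{y_{1}y_{2}}$. Let $w'$ be an independent copy of $w$.
Since $x_{1}y_{2}$ is a hole with probability at least $1/2$, two applications
of the Cauchy--Schwarz inequality give
\begin{equation}
\frac{1}{4\mu}\le\Vert p_{x_{1}y_{2}}\Vert^{2}
=\mathbb{E}\,\langle u_{w},u_{w'}\rangle\langle v_{w},v_{w'}\rangle
\le\Vert p_{x_{1}x_{2}}\Vert\,\Vert p_{y_{1}y_{2}}\Vert. \label{cs}
\end{equation}
Write $p_{x_{1}x_{2}}=p'+p''$, where $p'$ and $p''$ are the contributions of the
outcomes in which $x_{2}y_{1}$ is an edge and a hole, respectively. By
(\ref{up}), $p_{x_{1}y_{1}x_{2}}\le1/(\varepsilon\rho)$. Averaging over the
value of $y_{1}$, we get
\[
p'(x,x')\le\frac{1}{\varepsilon\rho},\qquad
p''(x,x')\le\frac{\overline{d}(x')}{\varepsilon\rho N}.
\]
The mean of $p'$ is at most $1/R$ by (\ref{adj}), so
$\Vert p'\Vert^{2}\le1/(\varepsilon\rho R)$. Also, by (\ref{one}),
\[
\Vert p''\Vert^{2}\le\frac{\mathbb{E}\,\overline{d}(x_{2})}{\varepsilon\rho N}
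\le\frac{\mu}{\varepsilon^{2}\rho}.
\]
Hence $\Vert p_{x_{1}x_{2}}\Vert^{2}\le2(\mu+1/R)/(\varepsilon^{2}\rho)$. The
same bound holds for $p_{y_{1}y_{2}}$, and (\ref{cs}) gives (iii).
\end{proof}

When $h=O(\beta N)$ we can find the best balance between $t$ and $h$. For
$\lambda\ge0$ define
\[
\varphi(\lambda)=\inf_{j=1,2,\dots}\left(\frac{j}{j+1}+\frac{\lambda}{j}\right).
\]
Comparing consecutive terms, we see that the $j$th term is the smallest for
$\frac{j-1}{j+1}\le\lambda\le\frac{j}{j+2}$. Thus $\varphi$ is continuous and
nondecreasing, $\varphi(0)=1/2$, and $\varphi(\lambda)=1$ if and only if
$\lambda\ge1$.

We shall use the inequality
\begin{equation}
\varphi(\lambda)\le\frac{1}{1+js^{2}}+\lambda s\qquad\text{for }s>0,\
j=\lfloor1/s\rfloor. \label{num}
\end{equation}
This is clear if $j=0$. If $j\ge1$, average the $(j+1)$st and the $j$th terms
with weights $\theta=(j+1)(1-js)$ and $1-\theta$. This gives
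$\varphi(\lambda)\le\frac{j}{j+1}+\frac{1-js}{j+2}+\lambda s$, and (\ref{num})
follows because $s\le1$ and so
\[
\frac{1}{1+js^{2}}-\frac{j}{j+1}=\frac{(1-js)(1+js)}{(j+1)(1+js^{2})}
\ge\frac{1-js}{j+1}.
\]

\begin{theorem}
\label{window} If an $(N,\beta,t,h)$-cover has $\beta\ll N$ and
$h=O(\beta N)$, then
\[
t+\frac{h}{N}\ge(1-o(1))\frac{N^{2}}{\beta^{2}}\,
\varphi\left(\frac{\beta^{3}}{N^{2}}\right).
\]
\end{theorem}

\begin{proof}
The idea is that almost all pairs in $X\times Y$ are far apart in the graph of
holes, so that within $X_{w}\times Y_{w}$ only pairs from different
``components'' of this graph count. Random sampling will turn these into genuine
components.

Fix $0<\varepsilon<1$ and put $\lambda=\beta^{3}/N^{2}$. Choose a constant $D$
such that at most $\varepsilon N$ vertices in each class have
$\overline{d}(v)>D\beta$, and delete these vertices from $F$ and from all the
sets $X_{w},Y_{w}$. Put $\zeta=\varepsilon/(D+1)^{2}$, choose a positive integer
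$k$ with $2ke^{-2\zeta^{2}k}\le\zeta/2$, and put $\eta=\zeta k^{-2k}/2$.

Call a remaining pair $xy\in X\times Y$ \emph{close} if, for some odd $l<2k$,
the graph of remaining holes has at least $\eta\beta^{l-1}$ walks of length $l$
from $x$ to $y$. Otherwise call it \emph{far}. The number of close pairs is at
most
\[
\sum_{l<2k}\frac{N(D\beta)^{l}}{\eta\beta^{l-1}}=O(\beta N)=o(N^{2}).
\]
Every hole is close. So, if $e_{w}$ is the number of far pairs in $E_{w}$, then
\begin{equation}
\sum_{w}e_{w}\ge\left((1-\varepsilon)^{2}-o(1)\right)N^{2}. \label{far}
\end{equation}
We claim that, for every $w$,
\begin{equation}
\varphi(\lambda)e_{w}\le(1+\varepsilon)^{3}\beta^{2}+\frac{\lambda}{2\beta}
\sum_{xy\in E_{w}}\left(\overline{d}(x)+\overline{d}(y)\right). \label{claim}
\end{equation}
The right sides add up to at most
$(1+\varepsilon)^{3}\beta^{2}t+\lambda Nh/\beta
\le(1+\varepsilon)^{3}\beta^{2}(t+h/N)$. As $\varepsilon$ is arbitrary,
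(\ref{far}) and (\ref{claim}) imply the theorem.

To prove (\ref{claim}), put $\beta_{1}=(1+\varepsilon)\beta$, and write
$|X_{w}|=(1+\sigma)\beta_{1}$ and $|Y_{w}|=(1+\tau)\beta_{1}$. If $\sigma\le0$
or $\tau\le0$, then $e_{w}\le\beta\beta_{1}$ and we are done. So let
$\sigma,\tau>0$, and put
\[
p=\frac{\sigma}{1+\sigma},\qquad q=\frac{\tau}{1+\tau},\qquad
s=\frac{\sigma+\tau}{2},\qquad j=\lfloor1/s\rfloor.
\]
Each $y\in Y_{w}$ forms holes with at least
$|X_{w}|-\beta=\sigma\beta_{1}+\varepsilon\beta$ vertices of $X_{w}$. Hence
$|X_{w}|\le(D+1)\beta$, and these vertices make up a proportion at least
$p+\zeta$ of $X_{w}$. The symmetric statements hold for $x\in X_{w}$. In
particular,
\begin{equation}
\overline{d}(x)+\overline{d}(y)\ge2s\beta\qquad\text{for all }
x\in X_{w},\ y\in Y_{w}. \label{deg}
\end{equation}

Take $k$ samples from $X_{w}$ and $k$ from $Y_{w}$, uniformly and independently.
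Regard them as $2k$ distinct vertices, and let $H$ be the bipartite graph of
holes between them. By Hoeffding's inequality, with probability at least
$1-2ke^{-2\zeta^{2}k}\ge1-\zeta/2$, all samples from $Y_{w}$ have degree at
least $pk$ in $H$ and all samples from $X_{w}$ have degree at least $qk$.

Suppose this happens. Let $H$ have $i+1$ components, the $\nu$th containing
$p_{\nu}k$ samples from $X_{w}$ and $q_{\nu}k$ from $Y_{w}$. Then $p_{\nu}\ge p$
and $q_{\nu}\ge q$, so $i\le\min\{1/\sigma,1/\tau\}$, and hence $i\le j$. Since
$p_{\nu}q_{\nu}\ge pq_{\nu}+qp_{\nu}-pq$, the proportion of the $k^{2}$ pairs of
samples that lie in different components is
\[
1-\sum_{\nu}p_{\nu}q_{\nu}\le(1-p)(1-q)+ipq
\le\frac{1+js^{2}}{(1+\sigma)(1+\tau)}.
\]

Now condition instead on the first samples from $X_{w}$ and $Y_{w}$ being a
given far pair. There are at most $k^{2k}$ possible paths between them in $H$.
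Each is present with probability less than $\eta$, because
$|X_{w}|,|Y_{w}|\ge\beta$. So these two samples lie in the same component with
conditional probability at most $\zeta/2$. Therefore the proportion of far pairs
in $X_{w}\times Y_{w}$ is at most
\[
\frac{1+js^{2}}{(1+\sigma)(1+\tau)}+\zeta,
\]
and so
\[
e_{w}\le(1+js^{2})\beta_{1}^{2}+\zeta(D+1)^{2}\beta^{2}
\le(1+\varepsilon)^{3}(1+js^{2})\beta^{2}.
\]
By (\ref{num}),
$\varphi(\lambda)e_{w}\le(1+\varepsilon)^{3}\beta^{2}+\lambda se_{w}$, and
(\ref{deg}) gives (\ref{claim}).
\end{proof}

\section{Graphs with small booksize}

Our examples combine a blow-up with the passage from induced matchings to
triangles that goes back to Ruzsa and Szemer\'{e}di \cite{RS}. Let $P$ be a
bipartite graph with two classes of size $M\ll n$ and at most $\mu M^{2}$ holes.
Suppose that $P$ is the edge-disjoint union of $t\ge1$ induced $j$-regular
subgraphs, where $j\ge1$. Put $\ell=\lceil n/(2M)\rceil$. Then, for large $n$,
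\begin{equation}
\frac{t}{2}+\frac{\mu M^{2}\ell^{2}}{n}\le f<\frac{n}{4}
\quad\Longrightarrow\quad\gamma(n,f)\le j\ell. \label{blow}
\end{equation}
Note that $\ell\sim n/(2M)$ and $M^{2}\ell^{2}/n\sim n/4$.

To see (\ref{blow}), replace the vertices of $P$ by nonempty sets of size at most
$\ell$, so that the classes have sizes $\lfloor(n-t)/2\rfloor$ and
$\lceil(n-t)/2\rceil$, and replace the edges by complete bipartite graphs. For
each of the $t$ subgraphs add a new vertex, joined to all vertices of its
blow-up. An edge of the blow-up of $P$ lies in exactly one triangle, and an edge
at a new vertex lies in at least one and at most $j\ell$. The number of edges
exceeds
\[
\left\lfloor\frac{(n-t)^{2}}{4}\right\rfloor-\mu M^{2}\ell^{2}
\ge\frac{n^{2}}{4}-\frac{tn}{2}-\mu M^{2}\ell^{2},
\]
as required.

Taking $P=K_{M,M}$, split into single edges, with $M=\lfloor\sqrt{2f}\rfloor$,
we recover the construction of Erd\H{o}s \cite{Erd3} analysed in \cite{BN}:
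\begin{equation}
\gamma(n,f)\le(1+o(1))\frac{n}{\sqrt{8f}}\qquad\text{for }1\ll f<n/4.
\label{erd}
\end{equation}
The next example accounts for the $j$th term in the definition of $\varphi$.
The existence of such a graph for $j=1$ is noted in \cite{AMS}.

\begin{example}
\label{design} Fix $j\ge1$. By Wilson's theorem \cite{Wil}, for every large
$M\equiv1\pmod{j(j+1)}$ there is a family of $(j+1)$-subsets of $[M]$, called
blocks, covering each pair exactly once. Take two copies of $[M]$ as the classes
of $P$, and join $x$ to $y$ whenever $x\ne y$.
\end{example}

The two copies of a block induce a $j$-regular subgraph, and these subgraphs
partition $E(P)$. Here $t=M(M-1)/(j(j+1))$ and $\mu=1/M$. Given $1\ll b\ll n$,
we may choose $M\sim jn/(2b)$, and then
\begin{equation}
j\ell\sim b,\qquad\frac{t}{2}+\frac{\mu M^{2}\ell^{2}}{n}
\sim\frac{j}{j+1}\cdot\frac{n^{2}}{8b^{2}}+\frac{b}{2j}. \label{des}
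\end{equation}

For larger $f$ we use a bipartite form of the coding construction of Alon,
Moitra and Sudakov \cite{AMS}.

\begin{example}
\label{code} Let $q\ge2$, and let $\mathcal{C}$ be a binary linear code of
length $m$ and minimum distance $d$. Take two copies of $[q]^{m}$ as the classes
of $P$, and join $x$ to $y$ whenever they agree in fewer than $d$ coordinates.
\end{example}

For $z\in\mathcal{C}$, obtain $(x^{z},y^{z})$ from $(x,y)$ by exchanging the
$i$th coordinates of $x$ and $y$ whenever $z_{i}=1$. This defines an action of
$\mathcal{C}$ on $E(P)$. If $z\ne z'$, then $x^{z}$ and $y^{z'}$ agree wherever
$z$ and $z'$ differ, so they are nonadjacent. Hence every orbit is an induced
matching with $|\mathcal{C}|$ edges, and (\ref{blow}) applies with
\[
j=1,\qquad M=q^{m},\qquad t\le q^{2m}/|\mathcal{C}|,\qquad\mu=2^{m}q^{-d}.
\]

\begin{theorem}
\label{upper} (i) If $r\ge2$ is a fixed power of $2$ and
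$n^{(4r-4)/(5r-4)}\ll f<n/4$, then
\[
\gamma(n,f)\le(1+o(1))\frac{n}{\sqrt{8rf}}.
\]
(ii) For every $4/5<c<1$ there is $\delta>0$ such that
$\gamma(n,n^{c})=O(n^{1-c/2-\delta})$.
\end{theorem}

\begin{proof}
(i) Use the simplex code, which has $m=r-1$, $d=r/2$ and $|\mathcal{C}|=r$. Fix
$0<\varepsilon<1$, and let $q$ be the largest integer with
$q^{2m}\le2(1-\varepsilon)rf$. Then $t/2\le(1-\varepsilon)f$ and
$\mu n=O(nf^{-r/(4r-4)})=o(f)$. By (\ref{blow}),
$\gamma(n,f)\le(1+o(1))n/\sqrt{8(1-\varepsilon)rf}$.

(ii) Let $f=n^{c}$, and choose $\theta',\theta$ with
$2(1-c)/c<\theta'<\theta<1/2$. By the Gilbert--Varshamov bound (see \cite{MS}),
there is $0<\kappa<1$ such that for all large $m$ some binary linear code of
length $m$ has $d\ge\theta m$ and $|\mathcal{C}|\ge2^{\kappa m}$. Fix $q\ge4$
with $2q^{-\theta}\le q^{-\theta'}$, and put $\nu=\kappa/\log_{2}q<1/2$. Then
$t\le M^{2-\nu}$ and $\mu\le M^{-\theta'}$. Take the largest $m$ with
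$M^{2-\nu}\le f$. We have $M=\Theta(f^{1/(2-\nu)})=o(n)$, $t\le f$ and
$\mu n=O(nf^{-\theta'/2})=o(f)$. By (\ref{blow}),
$\gamma(n,f)=O(n^{1-c/(2-\nu)})$.
\end{proof}

\section{A problem of Erd\H{o}s}

Suppose that $1\ll f\ll n$, and put $\beta=\gamma(n,f)$. By (\ref{erd}),
$\beta\ll n$. So Theorem \ref{stab} provides an $(N,\beta,t,h)$-cover satisfying
(\ref{budget}); in particular, $t\le(2+o(1))f$ and $\mu=O(f/n)=o(1)$. We use
this cover in the proofs of the next two theorems. The first of them improves
Potechin's bound whenever $n^{2/3}\ll f\ll n$.

\begin{theorem}
\label{lower} If $1\ll f\ll n$, then
\[
\gamma(n,f)=\Omega\left(\min\left\{\frac{n}{\sqrt{f}},
\left(\frac{n}{f}\right)^{18/7}\right\}\right)
\]
and
\[
\gamma(n,f)=\Omega\left(\min\left\{\frac{n}{\sqrt{f}},\frac{n^{4/3}}{f},
\left(\frac{n}{f}\right)^{3}\right\}\right).
\]
In particular, $\gamma(n,f)=\Theta(n/\sqrt{f})$ for $1\ll f\le n^{22/29}$.
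\end{theorem}

\begin{proof}
Put $\alpha=f/n$ and $R=N^{2}/(6f\beta^{2})$. If $R<5$, then
$\beta=\Omega(n/\sqrt{f})$, so assume that $R\ge5$. For large $n$ we have
$t\le3f$, so the sets $E_{w}$ with $|E_{w}|<R\beta^{2}$ contain at most
$N^{2}/2$ edges. Hence Theorem \ref{heavy} applies with $\varepsilon=1/3$. Here
\[
\rho=\Theta\left(\frac{1}{\alpha\beta}\right),\qquad\mu=O(\alpha),\qquad
\frac{1}{R}=\Theta\left(\frac{\alpha\beta^{2}}{n}\right).
\]
Part (ii) gives $(\alpha\beta)^{-7}=O(\alpha^{11})$, that is,
$\beta=\Omega(\alpha^{-18/7})$. Part (iii) gives
$1=O(\alpha^{3}\beta+\alpha^{3}\beta^{3}/n)$, so
$\beta=\Omega(\min\{\alpha^{-3},n^{1/3}/\alpha\})$. The last assertion follows
from (\ref{erd}), since $(n/f)^{18/7}\ge n/\sqrt{f}$ for $f\le n^{22/29}$.
\end{proof}

To state the main theorem, define for $b>0$
\[
\Phi(b)=\inf_{j=1,2,\dots}\left(\frac{j}{j+1}\cdot\frac{n^{2}}{8b^{2}}
+\frac{b}{2j}\right)
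=\frac{n^{2}}{8b^{2}}\,\varphi\left(\frac{4b^{3}}{n^{2}}\right).
\]
On the interval where $\varphi$ equals its $j$th term we have
$\lambda/j\le j/(j+1)$, so $\varphi(\lambda)/\sqrt{\lambda}$ is decreasing. As
$\varphi$ is nondecreasing,
\begin{equation}
u^{-2}\Phi(b)\le\Phi(ub)\le u^{-1/2}\Phi(b)\qquad\text{for }u\ge1. \label{reg}
\end{equation}
Thus the equation $\Phi(b)=f$ has a unique solution, which we denote by
$b(n,f)$. Moreover, $\Phi(b)\sim f$ if and only if $b\sim b(n,f)$. Since
$1/2\le\varphi\le1$,
\[
\frac{n}{\sqrt{16f}}\le b(n,f)\le\frac{n}{\sqrt{8f}}.
\]
If $f\gg n^{2/3}$, then $b(n,f)^{3}\ll n^{2}$, and so $b(n,f)\sim n/\sqrt{16f}$.

\begin{theorem}
\label{main} (i) If $1\ll f\ll n^{3/4}$, then $\gamma(n,f)\sim b(n,f)$.

(ii) If $n^{3/4}\ll f\ll n^{22/29}$, then $\gamma(n,f)\sim n/\sqrt{32f}$.
\end{theorem}

\begin{proof}
Passing to subsequences, we may assume in (i) that either $f=O(n^{2/3})$ or
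$f\gg n^{2/3}$. In the first case we match Theorem \ref{window} with Example
\ref{design}. In the second case, and in (ii), we match Theorem \ref{heavy} with
Example \ref{code}.

Suppose that $f=O(n^{2/3})$. By Theorem \ref{lower},
$\beta=\Omega(n/\sqrt{f})=\Omega(f)$, so $h=O(fN)=O(\beta N)$. Theorem
\ref{window} and (\ref{budget}) give $\Phi(\beta)\le(1+o(1))f$, and hence
$\beta\ge(1-o(1))b(n,f)$ by (\ref{reg}).

For the reverse inequality, fix $\varepsilon>0$ and put
$b=(1+\varepsilon)^{4}b(n,f)$. By (\ref{reg}),
$\Phi(b)\le(1+\varepsilon)^{-2}f$. The terms with $j>1/\varepsilon$ in the
definition of $\Phi(b)$ are at least $(1+\varepsilon)^{-1}n^{2}/(8b^{2})$. So
either $n^{2}/(8b^{2})\le f$, or some term with $j\le1/\varepsilon$ is at most
$(1+\varepsilon)^{-2}f$. We obtain $\beta\le(1+o(1))b$ from (\ref{erd}) in the
former case, and from (\ref{blow}) and (\ref{des}) in the latter.

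It remains to prove that $\beta\sim n/\sqrt{8rf}$ when $r=2$ and
$n^{2/3}\ll f\ll n^{3/4}$, and when $r=4$ and $n^{3/4}\ll f\ll n^{22/29}$. The
upper bound is Theorem \ref{upper}(i). If the lower bound fails, then there is
$0<\varepsilon<1/3$ such that $8rf\beta^{2}\le(1-3\varepsilon)n^{2}$ for
infinitely many $n$. Put $R=(1+\varepsilon)r$. For these $n$, the sets $E_{w}$
with $|E_{w}|<R\beta^{2}$ contain at most
\[
tR\beta^{2}\le(1+o(1))(1+\varepsilon)(1-3\varepsilon)N^{2}
\le(1-2\varepsilon)N^{2}
\]
edges. As $\mu=o(1)$, Theorem \ref{heavy} applies. We have $\mu=O(f/n)$ and, by
Theorem \ref{lower}, $\rho=\Omega(f^{-1/2})$. If $r=2$, then Theorem
\ref{heavy}(i) gives $f^{-1}=O(f^{3}/n^{3})$, so $f=\Omega(n^{3/4})$. If $r=4$,
then Theorem \ref{heavy}(ii) gives $f^{-7/2}=O(f^{11}/n^{11})$, so
$f=\Omega(n^{22/29})$. Both conclusions contradict our assumptions.
\end{proof}

We can now say exactly when the formula of Bollob\'{a}s and Nikiforov holds.

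\begin{corollary}
\label{range} Let $1\ll f<n/4$. Then $\gamma(n,f)\sim n/\sqrt{8f}$ if and only
if
\[
\limsup_{n\to\infty}\frac{f(n)}{n^{2/3}}\le2^{-5/3}.
\]
\end{corollary}

\begin{proof}
If $f/n^{2/3}$ is unbounded, the formula fails along a subsequence by Theorem
\ref{upper}(i) with $r=2$. Otherwise, by Theorem \ref{main}, it holds if and
only if $\Phi(n/\sqrt{8f})\sim f$. Now $\Phi(n/\sqrt{8f})=f\varphi(\lambda)$ with
$\lambda=(2^{-5/3}n^{2/3}/f)^{3/2}$, and $\varphi(\lambda)\to1$ if and only if
$\liminf\lambda\ge1$.
\end{proof}

Finally, take $f=n^{c}$, as in the question of Erd\H{o}s. Let $\xi=0.2687\dots$
be the smallest positive root of $8\xi^{3}-16\xi^{2}+1=0$. Since
$4\xi^{3}<1/3$, the term $j=1$ is the smallest in $\Phi(\xi n^{2/3})$, and
$b(n,n^{2/3})=\xi n^{2/3}$. Also, $(4r-4)/(5r-4)<4/5$ for all $r\ge2$. So
Theorems \ref{upper}, \ref{lower} and \ref{main} give the following.

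\begin{corollary}
\label{powers} We have
\[
\lim_{n\to\infty}\frac{\gamma(n,n^{c})}{n^{1-c/2}}=
\begin{cases}
1/(2\sqrt{2}) & \text{if }0<c<2/3,\\
\xi & \text{if }c=2/3,\\
1/4 & \text{if }2/3<c<3/4,\\
1/(4\sqrt{2}) & \text{if }3/4<c<22/29,\\
0 & \text{if }4/5\le c<1.
\end{cases}
\]
Moreover, $\gamma(n,n^{c})=\Theta(n^{1-c/2})$ for $0<c\le22/29$, and
\[
\gamma(n,n^{c})=
\begin{cases}
\Omega(n^{18(1-c)/7}) & \text{if }22/29\le c\le26/33,\\
\Omega(n^{4/3-c}) & \text{if }26/33\le c\le5/6,\\
\Omega(n^{3-3c}) & \text{if }5/6\le c<1.
\end{cases}
\]
\end{corollary}

Thus the supremum of those $c$ for which $\gamma(n,n^{c})$ has order
$n^{1-c/2}$ lies between $22/29$ and $4/5$. We suspect that it equals $4/5$, but
have not been able to prove this.

\end{document}
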